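\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\title{Sharp Coverage Error Expansions of Batching Methods\\ for Any Number of Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Lam expanded the coverage probabilities of four batching methods to order $n^{-r/2}$ in the batch size $n$, assuming Cram\'er's condition and at least $r+3$ batches. We determine what happens for every number of batches $K\ge2$. For batching, sectioning-batching and sectioned jackknife, the expansion holds to all orders with no restriction on $K$. For sectioning, it keeps its usual form below the order $n^{-K/2}$. At that order we compute a new term, which is governed by the curvature of a level set and carries a factor $\log n$ when $K$ is even. Beyond it there is an expansion in rational powers and logarithms. Our orders of moments and differentiability cannot be lowered. We also prove that symmetric intervals have coverage error $O(n^{-1})$ without Cram\'er's condition when $K\ge10$, which covers lattice data and regenerative cycles. This fails for $K\le3$, and we leave $4\le K\le9$ open.
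\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Batching methods, coverage errors, Edgeworth expansion, Cram\'er's condition, Weyl differencing}

\section{Introduction}

Batching methods build a confidence interval (CI) by splitting simulation output into a few batches and using the spread of the batch estimates as a standard error. They need no variance formula. The number of batches $K$ can stay fixed while the batch size $n$ grows, and the pivot then converges to the $t$ distribution with $K-1$ degrees of freedom. The common variants share this limit, so their coverage can be compared only through higher-order terms.

\citet{HL} developed the theory of these terms for smooth functions of means. Their Theorem 2 expands the distribution of the pivot through order $n^{-r/2}$ when $K\ge r+3$, and gives coverage error $O(n^{-1})$ for symmetric CIs when $K\ge4$. They show that some restriction is needed, since for sectioning with $K=2$ the error can be of an order strictly between $n^{-1}$ and $n^{-1/2}$. This leaves open which methods need a restriction, what the right one is, and what replaces the expansion when it fails. The theorem also assumes Cram\'er's condition, which excludes data with an integer-valued coordinate.

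In this paper we treat every $K\ge2$, and we remove Cram\'er's condition at the order most relevant to practice.

Our method avoids expanding the denominator of the pivot, which produces negative moments of a chi-squared variable. We use the centered batch estimates as coordinates instead. For three of the methods, the coverage event then becomes a fixed cone. For sectioning, a further Lorentz transformation turns it into a region bounded by a hyperboloid, whose Gaussian measure has an explicit singularity. Without Cram\'er's condition, we use the cubic term of the squared pivot to make its characteristic function small at high frequencies.

The contributions are as follows.
\begin{enumerate}
\item \emph{No restriction on $K$ for three methods:} Batching, sectioning-batching and sectioned jackknife have expansions of every order for every $K\ge2$, uniformly in the critical value.
\item \emph{The exact threshold for sectioning:} The usual expansion of order $r$ holds in all models if and only if $K\ge r+1$. We compute the first term that violates it, and give an expansion in powers and logarithms of every order.
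\item \emph{Optimal moments and smoothness:} With $r+2$ moments and $r+1$ derivatives the residual is $o(n^{-r/2})$. One more of each gives $O(n^{-(r+1)/2})$, and both are needed.
\item \emph{No Cram\'er condition:} For $K\ge10$, four moments and three derivatives give coverage error $O(n^{-1})$ for all four symmetric CIs. If the Hessian is nonzero, even the coefficient of $n^{-1}$ remains correct.
\end{enumerate}

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:methods} defines the methods. Section \ref{sec:exp} gives the expansions under Cram\'er's condition, and Section \ref{sec:nocramer} removes that condition. The proofs, and statements of the published theorems we use, are in the Appendix.

\section{Literature review}\label{sec:lit}

Batching and the sectioned jackknife are described in \citet{AG}, and sectioning-batching in \citet{Nak}. \citet{Sch} found little benefit in using more than 10 to 30 batches. The closest work to ours is \citet{HL}; all our references and comparisons are to its arXiv version. Besides the results above, its Theorem 1 treats plain batching for every $K$, given an Edgeworth expansion for one batch estimate. That case of our Theorem \ref{thm:three} is therefore essentially known. Expansions with $t$ limits for the cheap bootstrap appear in \citet{Lam} and, in closed form, in \citet{HLY}. They concern resampling rather than batching. The change of variables in our Lemma \ref{lem:change} is the device of \citet{BGh}.

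Weak and partial versions of Cram\'er's condition are studied by \citet{AP} and \citet{WHB}, among others. They do not cover purely lattice data. For exact quadratic forms of sums, the rate $O(n^{-1})$ holds with no such condition, by \citet{BG} in dimension at least 9 and \citet{GZ} in dimension at least 5. This settles the symmetric CI for a linear function when $K\ge5$. A nonlinear function adds a cubic term of size $n^{-1/2}$, to which those theorems do not apply. For the similarly perturbed forms in multinomial testing, \citet{UZ} obtain rates slower than $n^{-1}$. Our argument uses the differencing of \citet{Weyl}, brought to this area by \citet{Go}, followed by a Fourier step in the spirit of van der Corput's method.

\section{Batching methods}\label{sec:methods}

Let $X_1,\dots,X_{nK}$ be i.i.d.\ copies of $X\in\R^d$, with mean $\mu$ and covariance $\Sigma$. The target is $\psi=f(\mu)$ for a measurable function $f$. Let $\xi_i$ be the mean of the $i$th batch of $n$ observations, $\bar\xi$ the overall mean, and $\xi_{(i)}$ the mean with batch $i$ left out. Each method specifies a center $\hat\psi$ and a scale $S$.
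\begin{itemize}
\item \underline{Batching (B):} $\hat\psi$ and $S^2$ are the sample mean and sample variance of $f(\xi_1),\dots,f(\xi_K)$.
\item \underline{Sectioning (S):} $\hat\psi=f(\bar\xi)$ and $S^2=\frac1{K-1}\sum_i(f(\xi_i)-f(\bar\xi))^2$.
\item \underline{Sectioning-batching (SB):} $\hat\psi=f(\bar\xi)$, and $S^2$ is as in batching.
\item \underline{Sectioned jackknife (SJ):} $\hat\psi$ and $S^2$ are the sample mean and sample variance of $J_i=Kf(\bar\xi)-(K-1)f(\xi_{(i)})$, $i=1,\dots,K$.
\end{itemize}
The pivot is $W=\sqrt K(\hat\psi-\psi)/S$, with a subscript when the method matters. The symmetric CI $\hat\psi\pm qS/\sqrt K$ covers $\psi$ when $|W|\le q$. We read inequalities for $W$ after multiplying by $S$, so that they make sense when $S=0$. Throughout, $K\ge2$ is fixed and $n\to\infty$.

\section{Expansions for any number of batches}\label{sec:exp}

For an integer $r\ge1$ we use the following assumption.
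\begin{quote}
$(A_r)$\quad $E|X|^{r+2}<\infty$, $\Sigma$ is nonsingular, $f$ is $r+1$ times differentiable at $\mu$, and $\nabla f(\mu)\ne0$.
\end{quote}
In this section we also assume Cram\'er's condition
\begin{equation}\label{eq:cramer}
\limsup_{|t|\to\infty}|Ee^{it\cdot X}|<1 .
\end{equation}

\begin{definition}[Regular expansion]
The pivot $W$ has a regular expansion of order $r$ at $q$ if
\begin{equation}\label{eq:reg}
P(W\le q)=P(t_{K-1}\le q)+\sum_{j=1}^r c_j(q)n^{-j/2}+o(n^{-r/2}),
\end{equation}
the same holds at $-q$, and $c_j(q)=c_j(-q)$ for odd $j$.
\end{definition}

All the expansions below hold for $P(W<q)$ as well. In a regular expansion, the coverage of the symmetric CI therefore involves only integer powers of $n^{-1}$.

For B, SB and SJ, the numerator of $W$ and the $K-1$ contrasts in its denominator form a smooth function of the batch means whose derivative has full rank. They have a joint Edgeworth expansion, which can be integrated over a cone.

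\begin{thm}[Coverage error expansions for B, SB and SJ]\label{thm:three}
Assume $(A_r)$ and \eqref{eq:cramer}. For every $K\ge2$, each of $W_B$, $W_{SB}$ and $W_{SJ}$ has a regular expansion of order $r$, with residual uniform in $q\in\R$.
\end{thm}

Sectioning differs because its denominator also contains the gap between $f(\bar\xi)$ and the average of the $f(\xi_i)$. This gap rounds off the vertex of the cone on the scale $n^{-1/2}$, which affects a region of probability about $n^{-K/2}$. To describe the effect, let $g=\nabla f(\mu)$ and $\sigma^2=g^\top\Sigma g$. Let $\eta_1,\dots,\eta_{K-1}$ be i.i.d.\ $N(0,\Sigma-\Sigma gg^\top\Sigma/\sigma^2)$, and put
\begin{equation}\label{eq:gamma}
\delta=\frac1{2\sigma\sqrt K}\sum_{i=1}^{K-1}\eta_i^\top\nabla^2f(\mu)\eta_i,
\qquad
\gamma_K=\frac{(-1)^{\lfloor (K-1)/2\rfloor}\,E|\delta|^K}{K!!\,\sqrt{2\pi(K-1)}},
\end{equation}
where $K!!=K(K-2)(K-4)\cdots$. Thus $\gamma_K\neq0$ exactly when the Hessian does not vanish on $g^\perp$, that is, when the level set of $f$ is curved at $\mu$. Let $\ell_n=1$ for odd $K$ and $\ell_n=(\log n)/\sqrt{2\pi}$ for even $K$.

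\begin{thm}[Coverage error expansions for sectioning]\label{thm:sec}
Assume $(A_r)$ and \eqref{eq:cramer}, and fix $K\ge2$ and $q\in\R$.
\begin{itemize}
\item[(a)] If $r\le K-1$, then $W_S$ has a regular expansion of order $r$.
\item[(b)] If $r=K$, there are coefficients with $c_j(q)=c_j(-q)$ for odd $j$ such that
\[
P(W_S\le q)=P(t_{K-1}\le q)+\sum_{j=1}^K c_j(q)n^{-j/2}+\gamma_K\,q\,\ell_n\,n^{-K/2}+o(n^{-K/2}).
\]
In particular, if $\gamma_Kq\ne0$, there is no regular expansion of order $K$ or higher.
\item[(c)] For every $r$, up to $o(n^{-r/2})$, the difference $P(W_S\le q)-P(t_{K-1}\le q)$ is a finite linear combination of terms $n^{-a}(\log n)^k$, with $a>0$ rational and $k\ge0$ an integer. If $K$ is odd and $r\le2K$, it has the form \eqref{eq:reg}.
\item[(d)] If $f$ is constant near $\mu$ on the hyperplane $\mu+g^\perp$, then $W_S$ has a regular expansion of order $r$, whatever $K$ and $r$ are.
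\end{itemize}
\end{thm}

Part (d) applies whenever $d=1$, and to a ratio of two means. For odd $K$, the new term in (b) is still a power of $n^{-1/2}$, but it does not cancel in the symmetric CI. We do not determine the largest $r$ for which only such powers occur in (c).

Applying both theorems with $r+1$ in place of $r$, and then with order $2$, gives the conclusions of \citet{HL} in the following ranges.

\begin{cor}[Conditions on the number of batches]\label{cor}
Assume \eqref{eq:cramer}.
\begin{itemize}
\item Under $(A_{r+1})$, the expansion \eqref{eq:reg} has residual $O(n^{-(r+1)/2})$ for B, SB and SJ whenever $K\ge2$. For sectioning this holds if $K\ge r+2$, or if $K$ is odd and $K\ge(r+1)/2$. It fails for every even $K\le r+1$ when $\gamma_Kq\ne0$.
\item Under $(A_2)$, the symmetric CIs have coverage error $O(n^{-1})$ for every $K\ge2$, except for sectioning with $K=2$, where
\[
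P(|W_S|\le q)-P(|t_1|\le q)=\frac{q\,E\delta^2}{2\pi}\,\frac{\log n}n+O(n^{-1}).
\]
\end{itemize}
\end{cor}

In Proposition 1 of \citet{HL}, $f(x,y)=x+y^2$ and the data are $N(0,2I_2)$. There $\delta\sim\chi_1^2$, so the error that they place between $n^{-1}$ and $n^{-1/2}$ is $3q\log n/(2\pi n)+O(n^{-1})$.

The next result shows that the orders in $(A_r)$ are the right ones.

\begin{prop}[Necessity of moments and smoothness]\label{prop:sharp}
The following hold for every $K\ge2$ and all four methods.
\begin{itemize}
\item[(a)] Let $f(x)=x$, $q>0$ and $q\ne1$. For every $\alpha>2$ outside a discrete set, there is a variable $X$ with a smooth density and all moments of order less than $\alpha$ such that $P(|W|\le q)$ equals a polynomial in $n^{-1}$ plus a term of exact order $n^{-(\alpha-2)/2}$.
\item[(b)] Let $f(x,y)=x+|y|^\beta$ with $\beta>2$, and let the data be $N(0,I_2)$. Then $P(W\le0)-1/2$ has exact order $n^{-(\beta-1)/2}$.
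\end{itemize}
\end{prop}

Taking $r+2<\alpha<r+3$ or $r+1<\beta<r+2$ shows that, under $(A_r)$, the residual $o(n^{-r/2})$ cannot be improved by any power of $n$. In particular, the residual $O(n^{-(r+1)/2})$ in Theorem 2 of \citet{HL} needs one more moment and one more derivative than are stated there. Their proof does apply the Edgeworth theorem with $r+3$ moments.

\section{Extensions to data without Cram\'er's condition}\label{sec:nocramer}

For lattice data, the distribution of a sample mean has jumps of order $n^{-1/2}$. The coverage event of a batching method has a curved boundary in the space of batch means, and the lattice effects average out along it.

\begin{thm}[Coverage errors without Cram\'er's condition]\label{thm:free}
Assume only $(A_2)$, and let $q>0$. The following hold for all four methods.
\begin{itemize}
\item[(a)] If $\nabla^2f(\mu)\ne0$ and $K\ge10$, then $W$ has a regular expansion of order $2$ at $q$. Its coefficients are given by the same formulas as under \eqref{eq:cramer}.
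\item[(b)] If $\nabla^2f(\mu)=0$ and $K\ge5$, then $P(|W|\le q)=P(|t_{K-1}|\le q)+O(n^{-1})$.
\end{itemize}
Hence, for $K\ge10$, the symmetric CI always has coverage error $O(n^{-1})$.
\end{thm}

Part (b) is a short deduction from \citet{GZ}, while part (a) needs a new estimate. One application is regenerative simulation. Theorem 5 of \citet{HL} assumes \eqref{eq:cramer} for the pair formed by a cycle sum and a cycle length. In discrete time the length is an integer, so this assumption fails. Part (a) applies to such pairs when they satisfy $(A_2)$, because $f(a,b)=a/b$ has a nonzero Hessian.

\begin{prop}[Failure for few batches]\label{prop:lattice}
Let $X=\pm1$ with equal probabilities, $f(x)=x$, and $n$ even. For some $b>0$ and all large $n$, $P(|W|=1)\ge bn^{-1/2}$ if $K=2$, and $P(|W|=1)\ge bn^{-1}\log n$ if $K=3$.
\end{prop}

In these cases the open and the closed CI cannot both have error $O(n^{-1})$. We do not know whether the last sentence of Theorem \ref{thm:free} holds for $4\le K\le9$.

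\appendix

\section{Proof of Theorem \ref{thm:three}}

\subsection{Notation}

After affine changes of the data and of the values of $f$, we may assume $\mu=0$, $\Sigma=I$, $f(0)=0$ and $\nabla f(0)=(1,0,\dots,0)$. Put
\[
h=n^{-1/2},\quad L=\log n,\quad m=K-1,\quad N=dK,\quad c=q/\sqrt m,\quad H(b)=\tfrac12b^\top\nabla^2f(0)b .
\]
We write $\lesssim$ for inequality up to a constant independent of $n$. A quantity is \emph{negligible} if it is smaller than every power of $n$; an example is $e^{-aL^2}$ with $a>0$.

A point of $\R^N$ has $K$ blocks $(x_i,y_i)\in\R\times\R^{d-1}$, and we set $x=(x_i)_{i\le K}$ and $y=(y_i)_{i\le K}$. With $\xi=(\xi_1,\dots,\xi_K)$, let
\[
Z=\xi/h=h\sum_{j=1}^nY_j,\qquad Y_j=(X_j,X_{n+j},\dots,X_{(K-1)n+j}).
\]
The $Y_j$ are i.i.d.\ copies of a vector $Y$ with identity covariance, which satisfies Cram\'er's condition if $X$ does. Let $\phi$ be the standard normal density in any dimension, and $\nu_\infty$ the standard normal law on $\R^N$. The Edgeworth measure of $Z$ is
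\[
\nu_n(dz)=\phi(z)\sum_{j=0}^rh^jp_j(z)\,dz,
\]
where $p_0=1$ and the $p_j$ are polynomials with $p_j(-z)=(-1)^jp_j(z)$. It has total mass one.

Let $T_i=J_i$ for SJ and $T_i=f(\xi_i)$ otherwise. Let $\mathsf O$ be an $m\times K$ matrix with orthonormal rows orthogonal to $(1,\dots,1)$. Define the following functions of $\xi$:
\[
u=\sqrt K\hat\psi,\qquad v=\mathsf OT,\qquad
\Delta=\begin{cases}\sqrt K(\bar T-f(\bar\xi))&\text{for sectioning},\\0&\text{otherwise},\end{cases}
\qquad \rho=\sqrt{|v|^2+\Delta^2}.
\]
For a function $F$ of $\xi$, write $F_h(z)=F(hz)/h$. Then $W\le q$ means $u_h(Z)\le c\rho_h(Z)$.

A star indicates that $f$ has been replaced by its Taylor polynomial of degree $r+1$. For every method, $T_i=x_i+O(|\xi|^2)$ and $\hat\psi=\bar x+O(|\xi|^2)$. Hence the polynomial map $\Theta^*=(u^*,v^*,y)$ has an orthogonal derivative at $0$, and $\Delta^*=O(|\xi|^2)$.

\subsection{Two lemmas and the proof}

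\begin{lem}\label{lem:change}
Let $\Theta$ be a smooth map near $0\in\R^N$, with $\Theta(0)=0$ and an orthogonal derivative at $0$. The image under $\Theta_h$ of the restriction of $\nu_n$ to $\{|z|\le L\}$ is within $O(h^{r+1})$, in total variation, of a measure
\[
\phi(w)\sum_{j=0}^rh^j\tilde p_j(w)\,dw ,
\]
where $\tilde p_0=1$ and the $\tilde p_j$ are polynomials with $\tilde p_j(-w)=(-1)^j\tilde p_j(w)$.
\end{lem}

\begin{proof}
The image of the ball lies between the balls of radii $L/2$ and $2L$. On it, the image density divided by $\phi(w)$ is
\[
e^{(|w|^2-|z|^2)/2}\,|\det D\Theta^{-1}(hw)|\sum_{j=0}^rh^jp_j(z),\qquad z=\Theta^{-1}(hw)/h .
\]
This is smooth in $h$, equals $1$ at $h=0$, and is invariant under $(h,w)\mapsto(-h,-w)$. Its Taylor coefficients in $h$ are therefore polynomials in $w$ of the stated parities. We have $\partial_h^kz=O(|w|^{k+1})$ and $|w|^2-|z|^2=O(hL^3)$. So the Taylor remainder is at most $h^{r+1}$ times a fixed polynomial in $|w|$. The region $|w|>L/2$ contributes a negligible amount.
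\end{proof}

\begin{lem}\label{lem:reduce}
Under $(A_r)$ and \eqref{eq:cramer}, for each method,
\begin{equation}\label{eq:reduce}
P(W\le q)=\nu_n\{|z|\le L:\ u_h^*\le c\rho_h^*\}+o(h^r),
\end{equation}
and the same holds for $P(W<q)$. For B, SB and SJ the residual is uniform in $q$.
\end{lem}

\begin{proof}
Use the coordinates $w=\Theta_h^*(z)=(u,v,y)$ on $\{|z|\le2L\}$. In them, $\nu_\infty$ and $|\nu_n|$ have densities $\lesssim e^{-|w|^2/4}$. Since $\Delta_h^*$ has gradient $O(hL)$, for fixed $c$, $v$ and $y$ the map $u\mapsto u-c\rho_h^*$ increases with slope at least $1/2$.

Let $F=(u_h^*-c\rho_h^*)/(1+|c|)$. Integrating first over $u$ shows that $\{|w|\le j,\ |F|\le\eta\}$ has volume $\lesssim\eta j^N$ for $j\ge1$. If $\Delta=0$, this bound is uniform in $c$, because for $|c|>1$ we can integrate first over $|v|$. Summing over the shells $j-1\le|w|<j$ gives
\begin{equation}\label{eq:shell}
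(\nu_\infty+|\nu_n|)\{|z|\le2L:\ |F|\le\eta(1+|z|)^{r+1}\}\lesssim\eta\qquad(\eta>0).
\end{equation}

By Taylor's theorem, there is $\eta_n\to0$ with $\eta_n\ge1/L$ such that, on $|z|\le2L$, each of $u_h$ and $\rho_h$ differs from its starred version by less than $\eta_nh^r(1+|z|)^{r+1}$. Within $|z|\le L$, both $\{W\le q\}$ and $\{W<q\}$ thus lie between the sets
\[
A^\pm=\{|z|\le L:\ F\le\pm\eta_nh^r(1+|z|)^{r+1}\}.
\]
The function $F$ is Lipschitz on $|z|\le2L$, uniformly in $n$ and $c$. So an exponentially small neighborhood of $\partial A^\pm$ lies in the union of $\{|z|\ge L-1\}$ and the set in \eqref{eq:shell} with $\eta=2\eta_nh^r$. Theorem \ref{thm:BR} gives $P(Z\in A^\pm)=\nu_n(A^\pm)+o(h^r)$, and also $P(|Z|>L)=o(h^r)$. Finally, $|\nu_n|(A^+\setminus A^-)=o(h^r)$ by \eqref{eq:shell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Apply Lemma \ref{lem:change} to $\Theta^*$. Since $\Delta=0$, the event in \eqref{eq:reduce} becomes the cone $\{u\le c|v|\}$, which does not depend on $n$. So \eqref{eq:reg} holds uniformly in $q$, with
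\[
c_j(q)=\int_{u\le c|v|}\tilde p_j(w)\phi(w)\,dw ,
\]
and the term $j=0$ is $P(t_m\le q)$. For $q>0$, the difference $c_j(q)-c_j(-q)$ is an integral over the symmetric set $\{|u|\le c|v|\}$. It vanishes for odd $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:sec}}

At $q=0$ the events for S and SB coincide, and Theorem \ref{thm:three} applies. We therefore fix $q>0$ and treat $q$ and $-q$ together. By Lemma \ref{lem:reduce} it suffices to expand the right side of \eqref{eq:reduce}. We drop the stars, so that $f$ is a polynomial.

\subsection{A normal form for the coverage event}

Use $(u,v,y)$ as analytic coordinates near $\xi=0$, and let $\Delta_0(y)=\Delta(0,0,y)$. Since $\Delta$ vanishes to second order, we can write
\[
\Delta=\Delta_0(y)+a_0\,u/c+\sum_{j=1}^ma_jv_j,
\]
with analytic functions $a_j$ that vanish at $0$. On $\R^{K+1}$ consider the Lorentz form $[\Pi,\Pi']=-\Pi_0\Pi_0'+\sum_{j=1}^K\Pi_j\Pi_j'$. The vectors $\Pi=(u/c,v,\Delta)$ and $\mathbf n=(a_0,-a_1,\dots,-a_m,1)$ satisfy $[\mathbf n,\Pi]=\Delta_0(y)$.

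Apply the Gram--Schmidt procedure for this form, starting with $\mathbf n$. It gives an analytic Lorentz matrix $\Lambda(\xi)$, with $\Lambda(0)=I$, such that the last coordinate of $\Lambda\Pi$ is $[\mathbf n,\Pi]/[\mathbf n,\mathbf n]^{1/2}$. Define $\tilde u$ and $\tilde v$ by
\[
(\tilde u/c,\ \tilde v,\ \Delta_0(y))=[\mathbf n,\mathbf n]^{1/2}\,\Lambda\Pi .
\]
A Lorentz matrix near the identity preserves the forward and backward light cones. Hence, for each sign,
\[
u\le\pm c\rho\iff\tilde u\le\pm c\sqrt{|\tilde v|^2+\Delta_0(y)^2}.
\]
Moreover $(\tilde u,\tilde v)=(u,v)+O(|\xi|^2)$, so Lemma \ref{lem:change} applies to the map $(\tilde u,\tilde v,y)$. With $s=s(h,y)=\Delta_0(hy)/h$, we obtain
\begin{equation}\label{eq:normal}
P(W_S\le\pm q)=\sum_{j=0}^rh^j\int_{|y|\le L}\Big(\int_{u\le\pm c\sqrt{|v|^2+s^2}}\tilde p_j(u,v,y)\phi(u,v)\,du\,dv\Big)\phi(y)\,dy+o(h^r).
\end{equation}

Next we identify the leading part of $s$. We have $\Delta=K^{-1/2}\sum_iH(\xi_i-\bar\xi)+O(|\xi|^3)$, and $x=O(|y|^2)$ when $u=0$ and $v=0$. Therefore
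\begin{equation}\label{eq:s}
s=h\,\delta(y)+O(h^2|y|^3),\qquad\delta(y)=K^{-1/2}\sum_{i=1}^KH(0,y_i-\bar y).
\end{equation}
For standard normal $y$, an orthogonal transformation of the $K$ blocks shows that $\delta(y)$ has the law of $\delta$ in \eqref{eq:gamma}.

\subsection{The singularity at the vertex}

Let $\varsigma(s)=|s|^K$ and $\pi_K=\sqrt{2\pi}$ if $K$ is odd. Let $\varsigma(s)=s^K\log|s|$ and $\pi_K=\pi$ if $K$ is even.

\begin{lem}\label{lem:vertex}
Let $p$ be a polynomial on $\R\times\R^m$, let $c\in\R$, and let $M>K$ be an integer. There are polynomials $A$ and $B$ such that, for $|s|\le1/2$,
\[
\int_{u\le c\sqrt{|v|^2+s^2}}p(u,v)\phi(u,v)\,du\,dv=A(s^2)+\varsigma(s)B(s^2)+O(|s|^M).
\]
If $p=1$, then $B(0)=(-1)^{\lfloor K/2\rfloor}c/(\pi_KK!!)$.
\end{lem}

\begin{proof}
Splitting into even and odd parts in $t$, write
\[
\int_{-\infty}^tp(u,v)\phi(u)\,du=E_1(t^2,v)+tE_2(t^2,v).
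\]
The $E_i$ are smooth, and their derivatives grow at most polynomially. Set $t=c\sqrt{|v|^2+s^2}$ and integrate against $\phi(v)$. The term $E_1$ gives a smooth function of $s^2$, and so does the region $|v|\ge1$. In polar coordinates, what remains is
\[
\int_0^1\tau^{K-2}\sqrt{\tau^2+s^2}\;E(\tau^2,s^2)\,d\tau
\]
with $E$ smooth, because odd monomials in $v$ have spherical average zero. For $p=1$ we have $E(0,0)=2c(2\pi)^{-K/2}\pi^{m/2}/\Gamma(m/2)$.

Expand $E$ in $\tau^2$, with a remainder divisible by $\tau^{2M}$. The remainder contributes a $C^M$ function of $s^2\ge0$. Every other term is a smooth function of $s^2$ times
\[
I_k(s)=\int_0^1\tau^k\sqrt{\tau^2+s^2}\,d\tau,\qquad k\in\{K-2,K,K+2,\dots\}.
\]
For odd $k$, the substitution $t^2=\tau^2+s^2$ shows that $I_k$ is a smooth function of $s^2$ minus
\[
|s|^{k+2}\int_0^1(t^2-1)^{(k-1)/2}t^2\,dt .
\]
For even $k$, split the integral at $\tau=2|s|$ and use the binomial series on the upper part. This shows that $I_k$ is a smooth function of $s^2$ minus $\binom{1/2}{k/2+1}s^{k+2}\log|s|$. The expansion follows. Multiplying the singular coefficient for $k=K-2$ by $E(0,0)$ gives the stated value of $B(0)$.
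\end{proof}

\subsection{Completion of the proof}

Apply Lemma \ref{lem:vertex}, with $M>\max(r,K)$, to each monomial in $(u,v)$ in \eqref{eq:normal}. Since $s=O(h|y|^2)$, we get $P(W_S\le\pm q)=\mathcal R^\pm+\mathcal S^\pm+o(h^r)$, where
\[
\mathcal R^\pm=\sum_{j=0}^rh^j\int_{|y|\le L}A_j^\pm(s^2,y)\phi(y)\,dy,\qquad
\mathcal S^\pm=\sum_{j=0}^rh^j\int_{|y|\le L}\varsigma(s)B_j^\pm(s^2,y)\phi(y)\,dy,
\]
and $A_j^\pm$, $B_j^\pm$ are polynomials.

The function $s$ is smooth in $h$, and its $h$-derivatives are polynomially bounded in $y$. So $\mathcal R^\pm$ has an expansion in powers of $h$, starting with $P(t_m\le\pm q)$. The difference of the two inner integrals in \eqref{eq:normal} is taken over a set symmetric in $(u,v)$. It is thus multiplied by $(-1)^j$ under $y\mapsto-y$. By uniqueness of asymptotic expansions, the same holds for $A_j^+-A_j^-$, up to $O(|s|^M)$. Since $s(-h,-y)=-s(h,y)$, only even powers of $h$ occur in $\mathcal R^+-\mathcal R^-$.

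\emph{Parts (a) and (b).} We have $\mathcal S^\pm=O(h^KL)$, which proves (a). For (b), let $\beta=(-1)^{\lfloor K/2\rfloor}c/(\pi_KK!!)$. By \eqref{eq:s} and dominated convergence,
\[
\mathcal S^\pm=\pm\beta h^K\times
\begin{cases}E|\delta|^K+o(1),&K\text{ odd},\\ E\delta^K\log h+E[\delta^K\log|\delta|]+o(1),&K\text{ even}.\end{cases}
\]
Substitute $\log h=-\frac12\log n$. For even $K$, absorb the second summand into $c_K$. This proves (b).

\emph{Part (d).} The hypothesis passes to the Taylor polynomial, so $f(x,y)$ is $x$ times a function that is positive near $0$. If $u=0$, then $\bar x=0$. If also $v=0$, the $f(\xi_i)$ are equal, so the $x_i$ have a common sign and must all vanish. Hence $\Delta_0\equiv0$ and $\mathcal S^\pm=0$.

\emph{Part (c).} First let $K$ be odd; we may assume $\Delta_0\not\equiv0$. Then $s=h^p\tilde s(h,y)$, where $p\ge1$ and $\tilde s(0,\cdot)$ is a nonzero polynomial. For almost every $y$, $|\tilde s|^K$ is smooth at $h=0$. For all $|y|\le L$, its $(K-1)$th derivative in $h$ is Lipschitz, with a constant polynomially bounded in $y$. By dominated convergence, $\mathcal S^\pm$ has an expansion in integer powers of $h$ with residual $o(h^{pK+K})$. This covers $r\le2K$.

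For general $K$ and $r$, note that $\mathcal A=\{\xi:u\le\pm c\rho\}$ is semialgebraic and independent of $n$. Fix a small $\epsilon>0$. Up to a negligible error, the main term of \eqref{eq:reduce} is a finite linear combination, with integer powers of $h$ as coefficients, of the integrals
\[
\int_0^\epsilon\tau e^{-\tau^2/(2h^2)}V_\alpha(\tau)\,d\tau,\qquad V_\alpha(\tau)=\int_{\mathcal A\cap\{|\xi|\le\tau\}}\xi^\alpha\,d\xi ,
\]
where $\alpha$ is a multi-index. Each $V_\alpha(\tau)$ is a difference of two volumes of fibers of bounded semialgebraic sets. By Theorem \ref{thm:CLR}, it has an expansion in terms $\tau^a(\log\tau)^k$, with $a$ in a discrete set of rationals bounded below and $k$ bounded. Termwise integration gives an expansion of the same kind in $h$. The coverage error tends to zero, so only positive exponents survive. \qed

\section{Proof of Theorem \ref{thm:free}}

In this appendix $r=2$ and $c>0$, and \eqref{eq:cramer} is not assumed. We write $a\lessapprox b$ if $a\lesssim n^\epsilon b$ for every $\epsilon>0$. Let $\chi$ be a smooth radial function, in any dimension, with $0\le\chi\le1$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Split $Z=U+V$, where $U=h\sum_{j\le n/2}Y_j$.

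Let $G=u_h^2-c^2\rho_h^2$. Its starred version is a polynomial,
\[
G^*=Q+hC+h^2R,\qquad Q(z)=K\bar x^2-c^2\sum_i(x_i-\bar x)^2,
\]
where $C$ is a cubic form and $R$ is a polynomial in $(h,z)$. The form $Q$ is nondegenerate on $\R^K$.

To describe $C$, put $b_i=z_i-\bar z$ and let $H(\cdot,\cdot)$ be the bilinear form of $H$. Up to $O(h^2)$,
\[
f_h(z_i)=x_i+h\{H(\bar z)+2H(\bar z,b_i)+H(b_i)\}.
\]
The same formula holds for the rescaled $J_i$, with $-H(b_i)/m$ in place of $H(b_i)$. Using $\sum_ib_i=0$, we find
\begin{equation}\label{eq:cubic}
C(z)=\kappa\sum_iP_3(b_i)+\sum_iC_1(\bar z,b_i)+C_2(\bar z),\qquad P_3(b)=b^{(1)}H(b).
\end{equation}
Here $b^{(1)}$ is the first coordinate of $b$, and $C_1$ is linear in $\bar z$ and quadratic in $b_i$. The constant is $\kappa=-2c^2$ for B, S and SB, and $\kappa=2c^2/m$ for SJ.

\subsection{Smooth test functions}

The following lemma is essentially the part of the proof of Theorem \ref{thm:BR} that does not use Cram\'er's condition.

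\begin{lem}\label{lem:smooth}
If $\|\partial^\alpha\Psi_n\|_\infty\le M_\alpha n^{0.3|\alpha|}$ for every multi-index $\alpha$, then
\[
E\Psi_n(Z)=\int\Psi_n\,d\nu_n+o(n^{-1}).
\]
In particular, each of $|Z|$, $|U|$ and $|V|$ exceeds $L$ with probability $o(n^{-1})$.
\end{lem}

\begin{proof}
Let $k_n$ have Fourier transform $\chi(\omega/n^{1/3})$. All its moments of positive order vanish, so $\|\Psi_n-\Psi_n*k_n\|_\infty$ is negligible by Taylor's theorem.

Let $\varphi_n(\omega)=E[e^{ih\omega\cdot Y};\,|hY|\le1]$. The measure with transform $\varphi_n^n$ is within $nP(|hY|>1)=o(n^{-1})$ of the law of $Z$ in total variation. Since
\[
E[|hY|^5;\,|hY|\le1]+E[|hY|^4;\,|hY|>1]=o(h^4),
\]
the function $\varphi_n(\omega)-\sum_{j\le4}E(ih\omega\cdot Y)^j/j!$ and its derivatives are $o(h^4)(1+|\omega|)^5$.

Expanding $n\log\varphi_n$ now shows that $\varphi_n^n-\hat\nu_n$ and its derivatives of order at most $N+1$ are $o(n^{-1})e^{-|\omega|^2/4}$ on $|\omega|\le L$. On $L\le|\omega|\le2n^{1/3}$ they are negligible, because $|\varphi_n|\le e^{-h^2|\omega|^2/4}$ there and the derivatives of $\varphi_n$ are bounded. So the inverse transform of $(\varphi_n^n-\hat\nu_n)\hat k_n$ is $o(n^{-1})(1+|z|)^{-N-1}$. Integrating it against $\Psi_n$ proves the first claim.

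For the second claim, take $\Psi_n(z)=1-\chi(2z/L)$. The same argument applies to the shorter sums $U$ and $V$.
\end{proof}

\subsection{The characteristic function at high frequencies}

\begin{lem}\label{lem:weyl}
Suppose $H\ne0$ and $K\ge10$. Uniformly in $\theta\in\R^N$ and $n^{1/4}\le|t|\le nL^3$,
\[
\mathcal I:=\Big|E\big[e^{it(Q+hC)(Z)+i\theta\cdot Z};\ |U|\le L,\ |V|\le L\big]\Big|\lessapprox n^{-9/8}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: two concentration bounds.} Let $\varphi$ be the characteristic function of $Y$, and $Y'$ an independent copy of $Y$. The function
\[
\mathfrak d(a)=(1-|\varphi(a)|^2)^{1/2}=\sqrt2\,\big\|\sin\big(a\cdot(Y-Y')/2\big)\big\|_{L^2}
\]
is even and subadditive. For some $a_0>0$ it satisfies $\mathfrak d(a)\ge|a|/2$ on $|a|\le2a_0$. If $a_*$ minimizes $\mathfrak d$ on a closed ball of radius $a_0$, then on that ball
\[
|a-a_*|/2\le\mathfrak d(a-a_*)\le2\mathfrak d(a),\qquad\text{so}\qquad|\varphi(a)|\le e^{-|a-a_*|^2/32}.
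\]
Covering by such balls, we see that the characteristic function $\varphi_U$ of $U$ satisfies
\begin{equation}\label{eq:L1}
\int_{|\omega-\omega_0|\le\varrho}|\varphi_U(\omega)|\,d\omega\lesssim(1+\varrho h)^N\qquad\text{for all }\omega_0,\ \varrho .
\end{equation}
The same holds for $V$. Let $V'$ be an independent copy of $V$, and put $w=V-V'$. The inequality of \citet{Ess} states that $P(|w-a|\le h)\lesssim h^N\int_{|\omega|\le1/h}|\varphi_w|$. Hence
\begin{equation}\label{eq:conc}
P(|w-a|\le h)\lesssim h^N\qquad\text{for all }a .
\end{equation}

\emph{Step 2: differencing.} Let $\lambda=|t|h$, so that $\lambda\le L^3/h$. Let $Q''$ and $C''(w)$ denote Hessian matrices; the latter is linear in $w$. Apply the Cauchy--Schwarz inequality in $U$, and use $\1\{|U|\le L\}\le e^{1-|U|^2/L^2}$. This gives
\[
\mathcal I^2\lesssim E\Big[\big|E_U\,F(U)e^{i\theta'\cdot U}\big|;\ |V|,|V'|\le L\Big],
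\]
where
\[
F(U)=\exp\big(-|U|^2/L^2+\tfrac i2\,th\,U^\top C''(w)U\big),\qquad
\theta'=tQ''w+th(\nabla C(V)-\nabla C(V')).
\]
Note that $\theta'=tQ''w+O(\lambda L^2)$.

Let $a_j=O(\lambda L)$ be the eigenvalues of $thC''(w)$, and put $\mathcal D(w)=\prod_j(1+a_j^2)^{-1/4}$. In an eigenbasis, the Fourier transform of $F$ has modulus proportional to
\[
\prod_j(4L^{-4}+a_j^2)^{-1/4}\exp\Big(-\frac{L^{-2}\omega_j^2}{4L^{-4}+a_j^2}\Big).
\]
This is $\lessapprox\mathcal D(w)$ everywhere, and its integral over $|\omega|\ge(1+\lambda)L^3$ is negligible. With $\varrho=2(1+\lambda)L^3$, Fourier inversion therefore gives, up to a negligible term,
\begin{equation}\label{eq:diff}
\mathcal I^2\lessapprox E\Big[\mathcal D(w)\int_{|\omega-tQ''w|\le\varrho}|\varphi_U(\omega)|\,d\omega;\ |w|\le2L\Big].
\end{equation}

\emph{Step 3: averaging over $w$.} Partition $\R^N$ into cubes of side $s=1/(1+\lambda)$, and note that $h\lessapprox s$. On one cube $\mathcal B$, each ordered eigenvalue $a_j$ varies by $O(1)$, so $\mathcal D$ varies by a bounded factor.

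For fixed $\omega$, the condition $|\omega-tQ''w|\le\varrho$ confines the $K$ $x$-coordinates of $w$ to a ball of radius $O(\varrho/|t|)$, where $\varrho/|t|\ge h$. By \eqref{eq:conc},
\[
P(w\in\mathcal B,\ |\omega-tQ''w|\le\varrho)\lessapprox(\varrho/|t|)^Ks^{N-K}.
\]
This probability vanishes unless $\omega$ lies in a fixed ball of radius $O(|t|s+\varrho)\lessapprox1/h$. By \eqref{eq:L1}, the integral of $|\varphi_U|$ over that ball is $\lessapprox1$. Using Fubini's theorem in \eqref{eq:diff} and summing over the cubes, we obtain
\begin{equation}\label{eq:avg}
\mathcal I^2\lessapprox\Big(\frac{(1+\lambda)^2}{|t|}\Big)^K\int_{|w|\le3L}\mathcal D(w)\,dw .
\end{equation}
If $\lambda\le1$, this gives $\mathcal I^2\lessapprox|t|^{-K}\le n^{-10/4}$, which suffices.

\emph{Step 4: the cubic form.} Let $\lambda>1$. Since $H\ne0$, there is a unit vector $\mathbf e\in\R^d$ with $P_3(\mathbf e)\ne0$. Consider the $m$-dimensional space of vectors $(\alpha_1\mathbf e,\dots,\alpha_K\mathbf e)$ with $\sum_i\alpha_i=0$. By \eqref{eq:cubic}, the quadratic form $C''(w)$ on this space is
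\[
\sum_{i=1}^K(\beta_i+\beta_0)\alpha_i^2,\qquad\beta_i=\kappa\,(\partial_{\mathbf e}^2P_3)(w_i-\bar w),
\]
where $\beta_0$ is linear in $\bar w$. The linear form $\partial_{\mathbf e}^2P_3$ is nonzero, since its value at $\mathbf e$ is $6P_3(\mathbf e)$. So $\beta_1,\dots,\beta_m$ and the coordinates of $\bar w$ are linearly independent functions of $w$, and $\beta_K=-\sum_{i=1}^m\beta_i$.

The determinant of this restricted form is
\[
p(w)=K^{-1}\mathsf s_m(\beta_1+\beta_0,\dots,\beta_K+\beta_0),
\]
where $\mathsf s_m$ is the elementary symmetric polynomial of degree $m$. For fixed $\bar w$, it has degree at most two in each of $\beta_1,\dots,\beta_m$. Its part of top total degree does not depend on $\bar w$. That part is nonzero, since it equals $(1-m^2)/K$ at $\beta_1=\dots=\beta_m=1$.

Let $0<\vartheta<1/2$. Any nonzero polynomial $p$ of degree at most two in each variable satisfies
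\[
\int_{[-1,1]^m}|p|^{-\vartheta}\lesssim\|p\|^{-\vartheta},
\]
where $\|p\|$ is the largest modulus of a coefficient. In one variable this follows by factoring, and the general case follows by integrating one variable at a time. After rescaling, we get $\int_{|w|\le3L}|p(w)|^{-\vartheta}dw\lessapprox1$.

The product of the $m$ largest $|a_j|$ is at least $\lambda^m|p(w)|$. Hence $\mathcal D\le\mathcal D^{2\vartheta}\le(\lambda^m|p|)^{-\vartheta}$. Since $\vartheta$ can be arbitrarily close to $1/2$, the integral in \eqref{eq:avg} is $\lessapprox\lambda^{-m/2}$. Finally, $\lambda^2/|t|=\lambda h$ and $\lambda\lessapprox1/h$, so
\[
\mathcal I^2\lessapprox h^K\lambda^{K-m/2}\lessapprox h^{m/2}\le n^{-9/4}.\qedhere
\]
\end{proof}

\subsection{Proof of part (a)}

The proofs of Theorems \ref{thm:three} and \ref{thm:sec}(a) use Cram\'er's condition only through \eqref{eq:reduce}. It is therefore enough to prove \eqref{eq:reduce} with $r=2$. We do this for the complementary events $\{u_h>c\rho_h\}$ and $\{u_h\ge c\rho_h\}$. Replacing $f$ by $-f$ then covers $-q$.

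\emph{Selecting one half of the cone.} Let $\upsilon$ be a smooth increasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\zeta(z)=\chi(z/L)\upsilon(n^{1/8}\bar x)$.

On $|z|\le L$, the vector $(u_h,v_h)$ is within $O(hL^2)$ of an orthogonal image of $x$ whose first coordinate is $\sqrt K\bar x$. Suppose that $G\ge0$ and $|x|\ge Mn^{-1/8}$, with $M$ a large constant. Then $|u_h|\ge c|v_h|$, so $|\bar x|\ge n^{-1/8}$ and $\bar x$ has the sign of $u_h$. Thus
\[
\1\{u_h>c\rho_h\}=\zeta\,\1\{G>0\}\qquad\text{when }|z|\le L\text{ and }|x|\ge Mn^{-1/8}.
\]
The same holds with non-strict inequalities, and with stars. By Lemma \ref{lem:smooth} and the Berry--Esseen theorem in each batch, the excluded set has probability $o(n^{-1})+O(n^{-K/8})=o(n^{-1})$. Its $|\nu_n|$-measure is also $o(n^{-1})$.

\emph{Smoothing.} Choose $\eta_n\to0$ with $\eta_n\ge1/L$ such that $|G-G^*|\le\eta_nh^2(1+|z|^2)^2$ on $|z|\le2L$. With $\Phi$ the standard normal distribution function, set
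\[
G^\pm=G^*\pm2\eta_nh^2(1+|z|^2)^2,\qquad\Psi^\pm=\zeta\,\Phi(nL^2G^\pm).
\]
Up to negligible errors, $\Psi^-\le\zeta\1\{G>0\}\le\zeta\1\{G\ge0\}\le\Psi^+$. Also, $\Psi^\pm-\zeta\1\{G^*>0\}$ is negligible outside the set
\[
\{|z|\le2L:\ |G^*|\le3\eta_nh^2(1+|z|^2)^2\}.
\]
This set has $|\nu_n|$-measure $O(\eta_nh^2)$. To see this, note that $\big||u_h^*|-c\rho_h^*\big|\le|G^*|/(c|v_h^*|)$ and argue as for \eqref{eq:shell}, using the local integrability of $1/|v|$ on $\R^m$. It remains to show that
\begin{equation}\label{eq:goal}
E\Psi^\pm(Z)=\int\Psi^\pm\,d\nu_n+o(n^{-1}).
\end{equation}

\emph{Low frequencies.} Write $\Phi(nL^2\,\cdot)=\Phi_0+\Phi_1$, where $\Phi_0$ is the convolution of $\Phi(nL^2\,\cdot)$ with the kernel whose Fourier transform is $\chi(t/n^{1/4})$. Both parts are bounded, and the $j$th derivative of $\Phi_0$ is $O(n^{j/4})$. So Lemma \ref{lem:smooth} applies to $\zeta\,\Phi_0(G^\pm)$.

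\emph{High frequencies.} The other part is
\[
\Phi_1(G^\pm)=\frac1{2\pi i}\int\big(1-\chi(t/n^{1/4})\big)\,e^{-t^2/(2n^2L^4)}\,e^{itG^\pm}\,\frac{dt}t .
\]
Since $\Phi_1$ is bounded, we may restrict $E[\zeta\Phi_1(G^\pm)]$ to the event $\{|U|\le L,|V|\le L\}$ at cost $o(n^{-1})$. The range $|t|>nL^3$ is negligible. For $|t|\le nL^3$, write
\[
\zeta e^{itG^\pm}=a_t\,e^{it(Q+hC)},\qquad a_t(z)=\upsilon(n^{1/8}\bar x)\cdot\chi(z/L)e^{it(G^\pm-Q-hC)} .
\]
We claim that $a_t$ is a mixture of the functions $e^{i\theta\cdot z}$ with respect to a measure of total variation $\lessapprox1$. The second factor of $a_t$ is supported in $|z|\le2L$, and its derivatives are bounded by powers of $L$ because $|t|h^2\le L^3$. So it is such a mixture. On its support, the first factor equals $\upsilon(n^{1/8}\bar x)-\upsilon(n^{1/8}(\bar x-3L))$. As a function of $\bar x$, this has a Fourier transform of $L^1$ norm $O(L)$. The claim follows.

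Lemma \ref{lem:weyl} now bounds the restricted expectation by a quantity $\lessapprox n^{-9/8}$. The same bound holds for $\int\zeta\Phi_1(G^\pm)\,d\nu_n$: take Gaussian data, and absorb the polynomial $1+hp_1+h^2p_2$ into $a_t$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of part (b)}

Here $f(x,y)=x+O(|(x,y)|^3)$. So, for some $M$, we have $|G-Q|\le Mh^2(1+|z|)^4$ on $|z|\le L$. By Theorem \ref{thm:GZ},
\[
P(Q(Z)\le0)=P(|t_m|\le q)+O(n^{-1}).
\]
The events $\{G(Z)\le0\}$ and $\{Q(Z)\le0\}$ can differ only if $|Z|>L$ or $|Q(Z)|\le Mh^2(1+|Z|)^4$. The first case is handled by Lemma \ref{lem:smooth}. In the second, $|Z|\le2|V|$ or $|Z|\le2|U|$. Conditioning on $V$ and using the concentration bound in Theorem \ref{thm:GZ},
\[
P\big(|Q(U+V)|\le Mh^2(1+2|V|)^4\big)\lesssim h^2E(1+2|V|)^4+n^{-1}\lesssim n^{-1}.
\]
The same holds with $U$ and $V$ exchanged. \qed

\section{Proofs of Other Results}

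\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) All four pivots equal Student's statistic of the batch means. Let $\alpha>2$ be a non-integer. Let $X$ be the sum of an $N(0,1/2)$ variable and an independent compound Poisson variable with L\'evy density $a|x|^{-1-\alpha}\1\{|x|>1\}$, where $a$ is chosen so that $EX^2=1$. The logarithm of its characteristic function $\varphi$ is $b|t|^\alpha$ plus an entire function of $t^2$, where $b=2a\Gamma(-\alpha)\cos(\pi\alpha/2)\ne0$. Also $|\varphi(ht)^n|\le e^{-t^2/4}$.

Expanding on $|t|\le L$, we get polynomials $P_j$ such that
\[
\varphi(ht)^n=e^{-t^2/2}\Big(1+\sum_{1\le j<\alpha/2-1}n^{-j}P_j(t)+bh^{\alpha-2}|t|^\alpha\Big)+o(h^{\alpha-2})
\]
in the Sobolev space $H^1(\R)$. The inverse Fourier transform is bounded from $H^1$ to $L^1$, so the density of $Z_1$ has the corresponding expansion in $L^1$.

Let $g_\alpha$ be the inverse transform of $|t|^\alpha e^{-t^2/2}$. Let $\varpi(x)$ be the probability that $|W|\le q$ when $Z_1=x$ and $Z_2,\dots,Z_K$ are independent standard normals. Multiplying the $K$ densities shows that $P(|W|\le q)$ is a polynomial in $n^{-1}$ plus
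\[
\big(Kb\,\kappa(\alpha)+o(1)\big)h^{\alpha-2},\qquad\kappa(\alpha)=\int g_\alpha\varpi .
\]
The function $\kappa$ is analytic for $\alpha>1$, so it suffices to show that it is not identically zero. If it were, then taking $\alpha=2,4,\dots$ would show that the bounded even function $\varpi$ has no Hermite coefficients of positive degree. So $\varpi$ would be almost everywhere equal to its Gaussian mean $P(|t_m|\le q)\in(0,1)$. But $W\to1$ as $Z_1\to\infty$, so $\varpi(x)\to\1\{q>1\}$. This is a contradiction.

(b) We have $u_h=\sqrt K\bar x+h^{\beta-1}F(y)$, where $F$ is integrable and does not depend on $n$. Hence
\[
P(W\le0)=E\Phi(-h^{\beta-1}F)=\tfrac12-(\phi(0)EF+o(1))h^{\beta-1}.
\]
Up to the factor $\sqrt K\,E|y_1|^\beta$, the mean $EF$ equals $1$ for B, $K^{-\beta/2}$ for S and SB, and $K^{1-\beta/2}-(K-1)^{1-\beta/2}$ for SJ. None of these is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
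The variables $k_i=n\xi_i/2$ are independent integers. Each takes any given value in $[-\sqrt n,\sqrt n]$ with probability $\gtrsim n^{-1/2}$. For $(k_i)\ne0$, the equation $|W|=1$ is equivalent to $\sum_{i<j}k_ik_j=0$.

For $K=2$ it holds when $k_1=0$. For $K=3$ it has the distinct solutions $l\,(a(a+b),\,b(a+b),\,-ab)$, where $a,b\ge1$ are coprime and $1\le l\le\sqrt n/(a+b)^2$. There are $\gtrsim\sqrt n\log n$ of these, and each has probability $\gtrsim n^{-3/2}$.
\end{proof}

\section{Published Results Used in the Proofs}

\begin{thm}[\citealp{BR}, Theorem 20.1, for indicator functions]\label{thm:BR}
Let $Y\in\R^N$ have mean zero, identity covariance and $E|Y|^{r+2}<\infty$, and satisfy Cram\'er's condition. Let $Z$ be the normalized sum of $n$ independent copies, and $\nu_n$ its Edgeworth measure of order $r$. There are $a>0$, $M<\infty$ and $\epsilon_n\to0$ such that, for every Borel set $A$,
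\[
|P(Z\in A)-\nu_n(A)|\le\epsilon_nn^{-r/2}+M\,\nu_\infty\{z:\operatorname{dist}(z,\partial A)\le2e^{-an}\}.
\]
\end{thm}

\begin{thm}[\citealp{GZ}, Theorems 1.1 and 2.5]\label{thm:GZ}
Let $S_n$ be the normalized sum of $n$ i.i.d.\ vectors in $\R^K$, $K\ge5$, with mean zero, identity covariance and a finite fourth moment. Let $\mathcal N$ be standard normal in $\R^K$, and let $Q$ be a nondegenerate quadratic form. Then, for all $\lambda\ge0$,
\[
\sup_t|P(Q(S_n)\le t)-P(Q(\mathcal N)\le t)|\lesssim n^{-1},\qquad
\sup_{a,t}P(t\le Q(S_n-a)\le t+\lambda)\lesssim\lambda+n^{-1}.
\]
\end{thm}

\begin{thm}[\citealp{CLR}, semialgebraic case]\label{thm:CLR}
Let $\mathcal A\subset\R\times\R^k$ be bounded and semialgebraic. The volume of its fiber over $\tau$ is a polynomial in finitely many globally subanalytic functions of $\tau$ and their logarithms.
\end{thm}

Subanalytic functions of one variable have convergent Puiseux expansions. For small $\tau>0$, the volume in Theorem \ref{thm:CLR} is therefore a finite sum $\sum_jF_j(\tau^{1/p})(\log\tau)^j$, where $p$ is a positive integer and each $F_j$ is meromorphic at $0$.

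\end{document}
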